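\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BM}{\mathbb{M}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\pt}{\mathsf{p}}
\newcommand{\Fq}{\mathfrak{q}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
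\newcommand{\Str}{\operatorname{Str}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tw}{\mathrm{tw}}

\begin{document}
\title[The Hilbert scheme of $E\times\BC$ in higher genus]{Higher genus Gromov-Witten theory of the Hilbert scheme of points on $E\times\BC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve. We determine the equivariant Gromov-Witten theory of the Hilbert scheme of $n$ points on $E\times\BC$ in all genera. It is a Givental transform of a direct sum, which contains one copy of the theory of $E$ for each sublattice of index $n$ in $\BZ^2$ and whose other summands vanish in positive genus. We deduce that in every genus the generating series are ratios of quasi-Jacobi forms of level $n$, for any number of insertions from a subring which contains all divisor classes.

The proof uses the divisor formula of Oberdieck and Pixton, curve counts on abelian surfaces, and a transcendence argument which replaces semisimplicity.
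\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
Let $E$ be an elliptic curve and let
\[ X=(E\times\BC)^{[n]}. \]
The variety $X$ is holomorphic-symplectic, and $X\to\Sym^n\BC$ is a Lagrangian fibration. It is a parabolic Hitchin system in genus one \cite{Gr}. The torus $T=\BC^{\ast}$ scales $\BC$ with weight $t$, and Gromov-Witten invariants of $X$ are defined by localization.

Oberdieck \cite[Section 1]{Ob} asked whether the fiber class invariants of a Lagrangian fibration are coefficients of quasi-Jacobi forms, and proposed Hitchin systems as a test. Oberdieck and Pixton \cite{OP} computed quantum multiplication by divisors on $X$ and gave a positive answer for these genus $0$ invariants.

For a compact elliptic surface and $n\geq 2$, the fiber class invariants of the Hilbert scheme vanish in genus $g\geq2$ for dimension reasons. The equivariant theory of $X$ has no such constraint. For $(\BC^2)^{[n]}$, Pandharipande and Tseng \cite{PT} obtain all genera from the divisor operator, using that the quantum cohomology is semisimple and generated by the divisor. Both properties fail for $X$.

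\subsection{Main results}
Let $\pt\in H^2(E)$ be the point class, let $D(\pt)$ be the induced divisor class on $X$, and let $\delta=c_1(\CO^{[n]})$. All invariants are homogeneous, so we set $t=1$ and write $H=H_T^{\ast}(X,\BC)/(t-1)$. For a tautological class $\alpha$ on $\Mbar_{g,N}$ and $\gamma_i\in H$ put
\[
\langle\alpha;\gamma_1,\ldots,\gamma_N\rangle_g=\sum_{\beta}q^{D(\pt)\cdot\beta}(-p)^{\delta\cdot\beta}\int_{[\Mbar_{g,N}(X,\beta)]^{\mathrm{vir}}}\alpha\prod_i\mathrm{ev}_i^{\ast}\gamma_i .
\]
Our first result, Theorem~\ref{thm:dec}, determines all of these series. It expresses them through the Gromov-Witten theory of $E$ at the parameters
\[ \zeta q^{k/m},\qquad km=n,\quad \zeta^m=1. \]
These are the parameters which occur in the $n$-th Hecke operator. Theorem~\ref{thm:eig} gives the corresponding eigenvalues of quantum multiplication in closed form.

Let $\BK$ be the fraction field, over $\BC$, of the algebra of meromorphic quasi-Jacobi forms of index $0$. Let $\BK_n$ be the finite extension of $\BK$ generated by the Hecke translates $f(p^k,\zeta q^{k/m})$ of all $f\in\BK$. Its elements are ratios of quasi-Jacobi forms of index $0$ and level $n$, not necessarily of pure weight.

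Let $H'\subset H$ be the subring generated by $H^1(X)$ and by the classes which are invariant under both the translations and the monodromy of $E$, see Section~\ref{sec:transl}. It contains all divisor classes, the Chern classes of $T_X$ and $\CO^{[n]}$, and all Nakajima classes whose cohomology weights are $1$. For $n\leq2$ we have $H'=H$.

\begin{thm}\label{thm:main}
For all $n$, all $2g-2+N>0$, every tautological class $\alpha$ and all $\gamma_1,\ldots,\gamma_N\in H'$, we have
\[ \langle\alpha;\gamma_1,\ldots,\gamma_N\rangle_g\in\BK_n. \]
If $g=0$, the series lies in $\BK$.
\end{thm}

This answers the modularity part of Oberdieck's question for $X$ in all genera, in a form which is weaker than the strongest one could hope for. We do not locate the poles, descend to level one in positive genus, or prove a holomorphic anomaly equation. Insertions outside $H'$ are covered by Theorem~\ref{thm:dec} but not by Theorem~\ref{thm:main}.

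\subsection{Strategy of the proof}
\begin{enumerate}
\item[(a)] Torus localization and the projective bundle formula decompose the theory of $X$ into theories of abelian varieties $E^r$. Only those with $r=1$ contribute in positive genus.
\item[(b)] The summands with $r\geq2$ still occur as genus $0$ vertices, and divisors do not generate them. We compute their K\"ahler parameters at $q=0$ and prove that these are algebraically independent. Hence the \emph{Zariski closure} of the small quantum locus has enough tangent directions to reconstruct their monodromy invariant part.
\item[(c)] The power sums of the eigenvalues with $r=1$ count curves on abelian surfaces. They are fixed by the primitive classes and quasi-modularity.
\item[(d)] For $r=1$ the $R$-matrix involves infinitely many integrals of quasi-Jacobi forms. The existence of a shift operator forces all of them to lie in $\BK_n$.
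\end{enumerate}

\subsection{Related work}
Step (a) follows the method of Givental \cite{G1} and Coates-Givental-Tseng \cite{CGT}. For projective varieties with a $\BC^{\ast}$-action, a general reduction to the fixed locus was given in \cite{MM}. Nesterov \cite{Ne} treats Hilbert schemes of projective surfaces in all genera for the exceptional curve classes. Step (c) uses the degenerations studied by Blomme and Carocci \cite{BC}, and its outcome is a form of their multiple cover formula; the primitive counts go back to \cite{BOPY}. In physics, sublattices of index $n$ label the massive vacua of the $\mathcal N=1^{\ast}$ gauge theory \cite{DW,Do}. We borrow the words massive and massless from there.

\subsection{Conventions}
Degrees of cohomology classes are complex degrees, so $H^1(E)$ has degree $1/2$. The Nakajima operators $\Fq_k$ and the series $\Theta$, $\A_r$, $G_k$ are those of \cite[Sections 2 and 3]{OP}. We abbreviate cohomological field theory to CohFT.

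\subsection{Plan of the paper}
Section~\ref{sec:formulas} states the formulas. Steps (a), (b) and (c) are carried out in Sections~\ref{sec:loc}, \ref{sec:ext} and \ref{sec:ab}. Section~\ref{sec:proof} contains step (d) and the proof of Theorem~\ref{thm:main}.

\section{Main formulas}\label{sec:formulas}
\subsection{Divisor operators}
Write $p=e^z$ and $q=e^{\tau}$, so that $\partial_z=p\frac{d}{dp}$ and $\partial_\tau=q\frac{d}{dq}$. Let $\CN\subset\BC((p))[[q]]$ be the image of the Novikov ring, and let
\[ \BL=\bigcup_{M\geq1}\BC((p^{1/M}))((q^{1/M})). \]
The fields $\BK=\BC(\A_1,\A_2,\A_3,G_2,G_4)$ and $\BK_n$ are differential subfields of $\BL$. We set
\[ \sS=\partial_\tau\log\Theta=\A_2+2G_2=-\sum_{k,d\geq1}d\,(p^{k/2}-p^{-k/2})^2q^{kd}. \]

Let $\sE_z$ and $\sE_\tau$ be quantum multiplication by $\delta$ and $D(\pt)$. They are given explicitly by \cite[Theorem 2.7]{OP}. As in the proof of \cite[Theorem 1.1]{OP}, their entries are linear combinations of $1$, $G_2$ and the $\A_r(p^b)$. In particular, they lie in $\BK$. At $q=0$ the formula reads as follows. On the span of the Nakajima classes of shape $\lambda$,
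\begin{equation}\label{eq:q0}
\sE_z|_{q=0}=f_\lambda+C,\qquad f_\lambda=\sum_if_{\lambda_i},\quad f_k=\frac{k^2}{2}\frac{p^k+1}{p^k-1}-\frac k2\frac{p+1}{p-1},
\end{equation}
where $C=-\frac16\sum_{i+j+k=0}:\!\Fq_i\Fq_j\Fq_k(\Delta_{123})\!:$ is Lehn's cubic operator.

\subsection{Translations and monodromy}\label{sec:transl}
Let $K$ be the fiber over $0$ of the sum map $X\to E$. Translation defines a Galois cover $E\times K\to X$ with group $E[n]$. Hence
\[ H=H^{\ast}(E)\otimes H_K,\qquad H_K=H_T^{\ast}(K)^{E[n]}/(t-1). \]
We call the classes in $1\otimes H_K$ translation invariant. If $\omega$ is the point class of the first factor, then $\delta$ and $D(\pt)-n\omega$ are translation invariant. Rational curves lift to $E\times K$ and are constant in $E$. So the genus $0$ theory of $X$ is that of $K$ tensored with the Frobenius algebra $H^{\ast}(E)$. In particular,
\[ \sE_z=1\otimes\sE^K_z,\qquad \sE_\tau=n\omega\otimes1+1\otimes\sE_\tau^K. \]
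For a constant linear combination $\partial$ of $\partial_z,\partial_\tau$ we write $\sE^K_\partial$ for the same combination of $\sE^K_z,\sE^K_\tau$.

The monodromy of $E$ extends to an action of $\SL_2=\SL(H^1(E))$ on $H$, which preserves all our series. We have
\[ H'=H^{\ast}(E)\otimes H_K^{\SL_2}. \]

Let $\lambda$ be a partition of $n$ with $m_k$ parts of size $k$, and with $r$ distinct part sizes. An index $k$ will always run over these sizes. Let $B_\lambda=E^r$. The curve $E$ acts on $B_\lambda$ by translation by $(m_kx)_k$, and $B_\lambda$ maps to $E$ by $(a_k)\mapsto\sum ka_k$. As above we obtain
\[ H^{\ast}(B_\lambda)=H^{\ast}(E)\otimes V_\lambda,\qquad V_\lambda=H^{\ast}(B_\lambda/E)={\textstyle\bigwedge^{\ast}}(\BC^{r-1}\otimes H^1(E)). \]
Put $A_\lambda=V_\lambda^{\SL_2}$. By the first fundamental theorem of invariant theory, $A_\lambda$ is generated by its degree one part $\Sym^2\BC^{r-1}$, which has dimension $\binom r2$.

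\subsection{The Givental action}
Let $\Omega$ be a CohFT with unit on $V$, and let $v\in V[[\hbar]]$. We write $\Omega^v$ for the translation of $\Omega$ by $\psi(1-v(\psi))$. We allow $v(0)\neq1$ if $v(0)$ is invertible; the resulting series is summed by the dilaton equation, as in \cite{G1}. For the theory of $E^r$ each class $\Omega^v_{g,N}$ is then a rational function of finitely many coefficients of $v$.

An invertible $R\in\mathrm{Hom}(V,H)[[\hbar]]$ with $R(-\hbar)^{\ast}R(\hbar)=1$ is called symplectic. It defines a CohFT $R\Omega$ on $H$ by the usual sum over stable graphs, with $R^{-1}(\psi)$ on the legs and
\[ \frac{\eta^{-1}-\big(R^{-1}(\psi)\otimes R^{-1}(\psi')\big)\eta^{-1}}{\psi+\psi'} \]
on the edges. Here $\eta$ denotes the pairing. We set $R.\Omega=R(\Omega^{R^{-1}1})$. Both operations are compatible with composition. We write $\Omega\equiv\Omega'$ if two theories have the same integrals against all tautological classes.

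\subsection{The decomposition}
Consider pairs $a=(\lambda,\zeta)$, where $\zeta=(\zeta_k)$ and $\zeta_k^{m_k}=1$. We write $V_a=V_\lambda$ and $A_a=A_\lambda$, and define a CohFT $\Omega_a$ on $H^{\ast}(B_\lambda)$.
\begin{itemize}
\item If $\lambda=(k^m)$, we call $a$ \emph{massive}. Then $V_a=\BC$, and $\Omega_a$ is the Gromov-Witten theory of $E$ with Novikov variable $\zeta q^{k/m}$.
\item If $r\geq2$, we call $a$ \emph{massless}. Then $\Omega_a$ is given in genus $0$ by the cup product on $E^r$, and is zero in positive genus.
\end{itemize}
There are $\sigma(n)=\sum_{m|n}m$ massive pairs. Let $\Omega^X$ be the Gromov-Witten CohFT of $X$.

\begin{thm}\label{thm:dec}
There are an $\SL_2$-equivariant symplectic operator
\[ R=1\otimes R^K,\qquad R^K=(R^K_a)_a\in\mathrm{Hom}\Big(\bigoplus_aV_a,H_K\Big)\otimes\BL[[\hbar]], \]
and classes $\varsigma_a\in A_a\otimes\BL[z,\tau]$, such that
\[ \Omega^X\equiv R.\bigoplus_a\Omega_a \]
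and
\begin{equation}\label{eq:ode}
\hbar\,\partial R^K_a=\sE^K_\partial R^K_a-R^K_a\circ(\partial\varsigma_a\,\cup\,).
\end{equation}
Both $R$ and the $\varsigma_a$ are computed recursively from $\sE_z$, $\sE_\tau$ and the normal bundles of the components of $X^T$.
\end{thm}

Let $u_a$ be the degree zero part of $\varsigma_a$. By \eqref{eq:ode} at $\hbar=0$, the $\partial u_a$ are the eigenvalues of $\sE^K_\partial$.

\begin{thm}\label{thm:eig}
As $a$ runs over the massive pairs, $\partial_\tau u_a$ runs over the $\sigma(n)$ distinct series
\[ q\frac{d}{dq}\log\frac{\Theta(p^k,\zeta q^{k/m})^n}{\Theta(p,q)^n}=k^2\,\sS(p^k,\zeta q^{k/m})-n\,\sS(p,q),\qquad km=n,\ \zeta^m=1. \]
Moreover $\partial_zu_a\in\BK_n$ for every massive $a$.
\end{thm}

\begin{example}
The Gromov-Witten classes of $E$ vanish if all insertions are $1$ \cite[Lemma 6.1]{OP}. For $(g,N)=(1,1)$, Theorem~\ref{thm:dec} therefore gives
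\[ \langle1;D(\pt)\rangle_1=\sum_{km=n}\ \sum_{\zeta^m=1}\frac km\,G_2(\zeta q^{k/m})=\sigma(n)\,G_2(q). \]
For $n=2$ the coefficient $3$ of $q$ matches the three elliptic curves of pairs $\{x,x+\epsilon\}\subset E\times0$, where $\epsilon$ has order two.
\end{example}

\section{Localization}\label{sec:loc}
\subsection{Fixed loci}
Let $x$ be the coordinate on $\BC$. A $T$-fixed ideal is of the form
\[ \bigoplus_{j\geq0}x^j\,\CO_E(-D_j),\qquad D_j=\sum_{k>j}Z_k, \]
for effective divisors $Z_k$ on $E$. Hence $F=X^T$ has components $F_\lambda=\prod_k\Sym^{m_k}E$. The sum maps exhibit $F_\lambda$ as a bundle over $B_\lambda$ with fiber $\prod\BP^{m_k-1}$. Since $\Sym^mE=(E\times\BP^{m-1})/E[m]$, the classes $\kappa_k=c_1(\Sym^{m_k}E)/m_k$ give a presentation
\begin{equation}\label{eq:HF}
H^{\ast}(F_\lambda)=H^{\ast}(B_\lambda)[\kappa]/(\kappa_k^{m_k}).
\end{equation}

Let $Z_k$ move in a pencil, so $m_k\geq2$. For $j<k$ the bundle with fibers $H^0(\CO_{D_j})$ has degree $-\deg D_j$ on this line. Up to sign, the Novikov monomial of the line is therefore
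\begin{equation}\label{eq:line}
q^kp^{-\nu_k},\qquad\nu_k=\sum_l\min(k,l)\,m_l.
\end{equation}
The ratio $\nu_k/k$ is strictly decreasing on the set of part sizes of $\lambda$.

\subsection{Reduction to the fixed loci}
For a target with bulk parameter $\st$, define the operator $S_\st$ by
\[ S_\st^{-1}\gamma=\gamma+\sum_i\phi^i\,\Big\langle\!\Big\langle\gamma,\frac{\phi_i}{-\hbar-\psi}\Big\rangle\!\Big\rangle_{0,\st}, \]
where $\phi_i,\phi^i$ are dual bases. Let $S$ be this operator for $X$ at $\st=0$. It is determined by $\sE_z,\sE_\tau$ through the quantum differential equation. Its coefficients are rational in $\hbar$, and we expand them at $\hbar=0$. We identify $H$ with $H^{\ast}(F)$ by restriction.

\begin{prop}\label{prop:loc}
There are classes $\st_\lambda\in A_\lambda[\kappa]\otimes\CN$, and an invertible class $\Delta\in H^{\ast}(F)((\hbar))$ independent of $p$ and $q$, such that
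\[ R^{(1)}=S\,\Delta\,(S^F_\st)^{-1} \]
is a symplectic power series in $\hbar$ and $\Omega^X\equiv R^{(1)}.\bigoplus_\lambda\Omega^{F_\lambda}_{\st_\lambda}$.
\end{prop}

\begin{proof}
We recall the argument of \cite[Section 3]{CGT}, in a form which needs no information on the one-dimensional orbits. Call a component of a $T$-fixed stable map \emph{moving} if it is not mapped into $F$. A moving component is rational, has at most two special points, and has non-zero cotangent weights there. A connected component of the union of the non-moving components is a \emph{core} if it is not contracted by the map to $\Mbar_{g,N}$.

Removing the cores leaves genus $0$ trees of three kinds. A tail has one point of attachment, a leg has one point of attachment and one marking, and a bridge has two points of attachment. In the localization formula a core contributes the virtual class of $F$ twisted by the inverse Euler class of the normal bundle. Each point of attachment contributes $1/(-\psi-\psi')$, where $\psi$ lives on the core and $\psi'$ on a moving component.

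Now consider a genus $0$ invariant of $X$ with an insertion $1/(-\hbar-\psi)$. Fixed loci where this marking lies on a moving component contribute power series in $\hbar$. The other loci contribute only negative powers of $\hbar$. So the total contributions of tails, legs and bridges are obtained from
\[ \varepsilon=\hbar-[\hbar S^{-1}1]_+,\qquad L=[S^{-1}]_+,\qquad
B=\left[\frac{\eta^{-1}-(S^{-1}(\hbar)\otimes S^{-1}(\hbar'))\eta^{-1}}{\hbar+\hbar'}\right]_{++} \]
by substituting the cotangent classes of the cores for $\hbar,\hbar'$. By the same observation, the polar part of $S^{-1}\gamma$ is
\[ \sum_i\phi^i\Big\langle\!\Big\langle L(\psi)\gamma,\frac{\phi_i}{-\hbar-\psi}\Big\rangle\!\Big\rangle^{\tw}_{0,\varepsilon(\psi)}. \]
Thus $S^{-1}\gamma$ is tangent to the Lagrangian cone of the twisted theory at the point with coordinate $\varepsilon$. This tangent space is $(S^\tw_{\st'})^{-1}H[[\hbar]]$ for a unique $\st'$, see \cite[Appendix 2]{CG}. Hence $Q=S^\tw_{\st'}S^{-1}$ is a power series in $\hbar$.

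Write $\varepsilon=\st'+(\varepsilon-\st')$ and convert descendents on the cores into ancestors at $\st'$. This replaces an insertion $f(\psi)$ by $[S^\tw_{\st'}f]_+$. Since $[S^\tw_{\st'}\hbar]_+=\hbar+\st'$, the series $\varepsilon-\st'$, $L$ and $B$ become
\[ \hbar(1-Q1),\qquad Q,\qquad\frac{\eta^{-1}-(Q\otimes Q)\eta^{-1}}{\hbar+\hbar'}. \]
So $\Omega^X=Q^{-1}.\Omega^\tw_{\st'}$. The quantum Riemann-Roch theorem \cite{CG} relates the twisted to the untwisted theory through multiplication by a characteristic class $\Delta$ of the normal bundle. In ancestor form it says that $\Omega^\tw_{\st'}\equiv(S^\tw_{\st'}\Delta(S^F_\st)^{-1}).\Omega^F_\st$, where $\st$ is the class for which this operator has no pole at $\hbar=0$. Composing gives the formula.

The class $\st$ is constructed from genus $0$ data and from the normal bundle, which is equivariant for translations. So it is translation invariant. It is also $\SL_2$-invariant, and hence $\st_\lambda\in A_\lambda[\kappa]\otimes\CN$.
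\end{proof}

\subsection{Symmetric products of $E$}
For $m_k\geq2$ let $y_k=c_kq^kp^{-\nu_k}$, with $c_k\in\BC^{\ast}$, be the Novikov variable of the line \eqref{eq:line} after the constant term of the $\kappa_k$-coefficient of $\st_\lambda$ has been absorbed by the divisor equation. Put $\rho_k=\zeta_ky_k^{1/m_k}$.

\begin{prop}\label{prop:sym}
We have $\Omega^{F_\lambda}_{\st_\lambda}\equiv R^{(2)}_\lambda.\bigoplus_\zeta\Omega_{(\lambda,\zeta)}$, where $R^{(2)}_\lambda$ is a matrix over $A_\lambda\otimes\BL[[\hbar]]$ which intertwines the quantum connections. Apart from the term $n\tau\omega$, the parameter of the summand $(\lambda,\zeta)$ is
\[ \varsigma_{(\lambda,\zeta)}=z\,\varsigma'_\lambda+\tau\,\varsigma''_\lambda+\Phi_\lambda(\rho), \]
where $\varsigma'_\lambda,\varsigma''_\lambda\in A_\lambda$ and $\Phi_\lambda\in A_\lambda\otimes\CN[[\rho]]$ do not depend on $\zeta$. Moreover:
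\begin{enumerate}
\item[(i)] $\Phi_\lambda(0)=\st_\lambda|_{\kappa=0}$ modulo $q$;
\item[(ii)] the degree zero part of the coefficient of $\rho_k$ in $\Phi_\lambda$ is $m_k$ modulo the maximal ideal of $\CN$.
\end{enumerate}
\end{prop}

\begin{proof}
A vector bundle on $E$ deforms to a sum of line bundles, so $F_\lambda\to B_\lambda$ deforms to a toric bundle. By \cite[Theorem 1.4]{CGT} and its proof, the theory of a toric bundle is obtained from copies of the theory of the base by a loop group operator. There is one copy for each critical point of the mirror of the fiber, and the operator is given by stationary phase expansion. See also \cite{IK} for the resulting decomposition of the quantum connection.

Here the critical points are indexed by $\zeta$. In the copy $\zeta$, a curve class on $B_\lambda$ with lift $b\in H_2(F_\lambda,\BZ)$ is weighted by the Novikov monomial of $b$ times $\prod_k\rho_k^{-m_k\kappa_k\cdot b}$. For $\lambda=(k^m)$, take the lift of $[E]$ on which one point of $Z_k$ moves. It satisfies
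\[ D(\pt)\cdot b=k,\qquad\delta\cdot b=-k(m-1),\qquad m\kappa\cdot b=m-1. \]
For a suitable choice of $y^{1/m}$ its weight is $\zeta q^{k/m}$. For $r\geq2$, the variety $E^r$ deforms to a complex torus without curves, and $\lambda_g^r=0$ for $g>0$. So its theory is $\Omega_{(\lambda,\zeta)}$, for any value of the bulk parameter.

This proves the formula for a formal bulk parameter. It remains to check that $\st_\lambda$ can be substituted. By \eqref{eq:HF}, the stationary phase operator is that of the product $B_\lambda\times\prod\BP^{m_k-1}$. The small $J$-function of the fiber has $\zeta$-component
\[ e^{\sum m_k\rho_k/\hbar}\prod_k\rho_k^{(1-m_k)/2}\cdot(\text{a power series in the }\hbar/\rho_k). \]
Let $\partial_k=y_k\frac{\partial}{\partial y_k}$, and let $\varphi$ be a polynomial over $A_\lambda$ of degree $<m_k$ in the $k$-th variable. By \cite{G2}, the function $I=\exp(\varphi(\hbar\partial)/\hbar)J$ is a section of the quantum $D$-module at a bulk parameter $\varphi(\kappa)+O(y)$. We can solve for $\varphi$ so that this parameter is $\st_\lambda$.

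The derivatives $(\hbar\partial)^eI$ with $e_k<m_k$ form a basis over $H^{\ast}(B_\lambda)$ which equals the basis $\kappa^e$ modulo $y$. The operators $\partial_k$ rescale monomials in $\rho$. Hence the $\zeta$-component of each derivative is $e^{\Phi/\hbar}$ times a power series in $\hbar$ whose $\hbar^i$-coefficient lies in $\prod\rho_k^{-i+(1-m_k)/2}A_\lambda[[\rho,\varphi]]$. Here
\[ \Phi=\sum m_k\rho_k+\varphi(\rho)+(\text{terms in the ideal }(\rho)\text{ of order at least two in }\varphi). \]
These series give $(R_\lambda^{(2)})^{-1}$, and $R_\lambda^{(2)}$ is its adjoint. By homogeneity, at each order in $\rho$ and $\hbar$ they are polynomial in the terms of $\varphi$ of degree $\geq2$. The scalar coefficients of the linear terms of $\varphi$ lie in the maximal ideal of $\CN$, and $\varphi(0)$ only shifts $\Phi$. So all series converge in $\BL$, and (i) and (ii) follow. Finally, $\varsigma'_\lambda$ and $\varsigma''_\lambda$ are the restrictions of $\delta$ and $D(\pt)-n\omega$ to $F_\lambda$ at $\kappa=0$.
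\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Take $R=R^{(1)}\circ\bigoplus_\lambda R_\lambda^{(2)}$. Each of $S$, $\Delta$, $S^F_\st$ and $R^{(2)}_\lambda$ is $\SL_2$-equivariant and acts as the identity on the factor $H^{\ast}(E)$. Equation \eqref{eq:ode} says that $R$ intertwines the quantum connections.
\end{proof}

\section{Extremal classes}\label{sec:ext}
We compute the part of $\st_\lambda$ that we need at $q=0$.

\subsection{A filtration}
Give the Nakajima class $\Fq_{k_1}(\gamma_1)\cdots\Fq_{k_\ell}(\gamma_\ell)v_\varnothing$, with $\gamma_i\in H^{\ast}(E)$, the weight $\sum_i(\deg\gamma_i-\frac12)$. Give a class $\gamma\in H^{\ast}(F_\mu)$ the weight $\deg\gamma-\frac12\dim F_\mu$. Pushforward along $E^\ell\to F_\lambda$ identifies the span of the Nakajima classes of shape $\lambda$ with $H^{\ast}(F_\lambda)$, and preserves weights. Call an operator \emph{triangular} if it does not lower the weight and its weight-preserving part is a scalar on each shape.

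\begin{lemma}\label{lem:filt}
The restriction map $H\to H^{\ast}(F)$ is triangular, with non-zero scalars.
\end{lemma}
\begin{proof}
The restriction of the Nakajima classes of shape $\lambda$ to $F_\mu$ is given by a homology class on
\[ Y=\Big\{(x,Z)\in E^\ell\times F_\mu\ \Big|\ \sum_ik_ix_i=\sum_kkZ_k\Big\}. \]
Both projections of $Y$ are finite. A class of dimension $e$ on $Y$ raises the weight by $\frac12(\ell+\dim F_\mu)-e\geq0$. Equality holds only for components of $Y$ which dominate both factors. Such a component exists only for $\mu=\lambda$, and then it is the graph of $E^\ell\to F_\lambda$. The scalars are non-zero because restriction is bijective.
\end{proof}

\subsection{The off-diagonal parameters}
For part sizes $k>l$ of $\lambda$ let $\Delta_{kl}\in H^2(F_\lambda)$ be the class of the divisor where $Z_k$ meets $Z_l$. Its component in $H^1(\Sym^{m_k}E)\otimes H^1(\Sym^{m_l}E)$ spans the $\SL_2$-invariants of that space. For an invariant class $x$ on $F_\lambda$ or $B_\lambda$, let $x_{kl}$ be its coefficient along this component. Put
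\[ g_{a,b}=f_{a+b}-f_a-f_b,\qquad P_{a,b}(p)=ap^{a+b}-(a+b)p^a+b. \]
Clearing denominators gives
\begin{equation}\label{eq:g}
g_{a,b}=\frac{P_{a,b}(p)\,P_{b,a}(p)}{(p^a-1)(p^b-1)(p^{a+b}-1)}.
\end{equation}

\begin{prop}\label{prop:periods}
At $q=0$, the class $x=\delta|_{F_\lambda}+\partial_z\st_\lambda$ has degree zero part $f_\lambda$, and
\[ x_{kl}=\frac{c_{kl}}{g_{l,k}}+\frac{c'_{kl}}{g_{l,k-l}} \]
for constants $c_{kl}\neq0$ and $c'_{kl}$.
\end{prop}
\begin{proof}
Every curve in $F$ has positive degree against $D(\pt)$, so $S^F_\st=e^{\st/\hbar}$ at $q=0$. The operator $C$ in \eqref{eq:q0} has weight $\frac12$. Hence $\sE_z$ is triangular at $q=0$, and so is the solution $S$ of the quantum differential equation. By Lemma~\ref{lem:filt}, the operator $R^{(1)}$ is triangular as well. Its value at $\hbar=0$ conjugates multiplication by the classes $x$ into $\sE_z$. This gives the first claim.

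The $f_\lambda$ are distinct, since $f_1=0$ and $f_2,f_3,\ldots$ are linearly independent. So multiplication by the degree one part of $x$ is the weight one term in the block diagonalization of \eqref{eq:q0}. Write $C=\sum_{a\leq b}(J_{ab}+J'_{ab})$, where $J_{ab}$ joins two parts of sizes $a,b$ and $J'_{ab}$ cuts a part of size $a+b$ into these. Second order perturbation theory gives the weight one term as
\[ \sum_{a\leq b}\frac{[J_{ab},J'_{ab}]}{g_{a,b}}. \]
We compute the commutator by the Heisenberg relations. Contracting the mode $a+b$ gives a non-zero multiple of $\Fq_a\Fq_b\Fq_{-a}\Fq_{-b}$ applied to the small diagonal. For $a<b$ this acts as a non-zero multiple of $\Delta_{ba}$, and for $a=b$ it has no off-diagonal component. Contracting the mode $a$ or $b$ gives multiples of $\Delta_{a+b,b}$ and $\Delta_{a+b,a}$. Double contractions contain the Euler class of $E$ and vanish. Collecting the terms $\Delta_{kl}$ gives the formula.
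\end{proof}

\subsection{Trinomials}
The $P_{a,b}$ are the trinomials considered by Borisov \cite{Bo}. We need to separate their roots.

\begin{lemma}\label{lem:root}
Every non-empty finite set of pairs $a<b$ contains a pair such that $g_{a,b}$ has a simple zero $p_0$ with $|p_0|>1$ at which $g_{a',b'}\neq0$ for all other pairs in the set.
\end{lemma}
\begin{proof}
For $0<\theta<\frac12$ let $\phi_\theta(w)=\theta e^w-e^{\theta w}+1-\theta$. On the real line its only zero is a double zero at $w=0$. It has no zero with $\im w=4\pi$, because there $e^w$ is real and $e^{\theta w}$ is not. The real parts of its zeros are bounded, locally uniformly in $\theta$. So the number of zeros in the strip $0<\im w<4\pi$ does not depend on $\theta$.

For $\theta=\frac13$ we have $3\phi_\theta=(e^{w/3}-1)^2(e^{w/3}+2)$, whose only zero in the strip is $3\log2+3\pi i$. Thus there is always exactly one zero $w(\theta)$ in the strip, and it is simple. If it were purely imaginary, then $|\theta e^w+1-\theta|=1$. This would force $w=2\pi i$, which is not a zero. Hence $\re w(\theta)>0$.

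Implicit differentiation, together with $e^{\theta w}-1=\theta(e^w-1)$, gives
\[ \frac{w'(\theta)}{w(\theta)}=\frac{1+\coth u-1/u}{2(1-\theta)},\qquad u=\frac{\theta w}{2}=x+iy,\quad0<y<\pi. \]
We have
\[ \im\Big(\coth u-\frac1u\Big)=\frac{y}{x^2+y^2}-\frac{\sin y\cos y}{\sinh^2x+\sin^2y}>0. \]
This is clear for $y\geq\pi/2$. For $y<\pi/2$ it follows from $x^2\leq\sinh^2x$ and $y\cos y<\sin y<y$. So $\arg w(\theta)$ is strictly increasing.

Let $c=a+b$ and $z_{ab}=w(a/c)/c$. The argument of $z_{ab}$ determines $a/c$, so these numbers are distinct. We have $P_{a,b}(e^z)=c\,\phi_{a/c}(cz)$ and $P_{b,a}(p)=p^cP_{a,b}(1/p)$. By \eqref{eq:g}, the only zero of $g_{a,b}(e^z)$ with $\re z>0$ and $0<\im z<4\pi/c$ is $z_{ab}$, and it is simple. Choose a pair with $\im z_{ab}$ minimal and put $p_0=e^{z_{ab}}$.
\end{proof}

We will use Ostrowski's theorem \cite[Chapter VI]{Ko} twice. It concerns elements of a differential field extension of $\mathbb F$ with no new constants, whose derivatives all lie in $\mathbb F$. They are algebraically independent over $\mathbb F$ unless a non-trivial constant linear combination of them lies in $\mathbb F$.

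\begin{cor}\label{cor:indep}
\begin{enumerate}
\item[(i)] For $a\neq a'$ the difference $u_a-u_{a'}$ is not constant.
\item[(ii)] The $\binom r2$ coordinates of the degree one part of $\varsigma_a$ are algebraically independent over $\BC$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) At $q=0$ we have $\partial_zu_a=f_\lambda$, which determines $\lambda$. If $a$ and $a'$ have the same partition, then Proposition~\ref{prop:sym}(ii) gives
\[ u_a-u_{a'}=\sum_k(\zeta_k-\zeta'_k)\,y_k^{1/m_k}\,(m_k+\text{higher order terms}). \]
The monomials $y_k^{1/m_k}$ are non-constant. They are pairwise non-proportional since the ratios $\nu_k/k$ are distinct. So the leading term cannot cancel.

(ii) By Proposition~\ref{prop:sym}(i), a polynomial relation among the $(\varsigma_a)_{kl}$ gives one among the $(\st_\lambda)_{kl}|_{q=0}$: first set the logarithms $z,\tau$ to zero, and then set $q=0$. By Ostrowski's theorem it suffices to show that every non-trivial combination $\sum e_{kl}x_{kl}$ has a simple pole in $\BC^{\ast}$.

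Expand the combination in the functions $1/g_{a,b}$, $a\leq b$, by Proposition~\ref{prop:periods}. If $k+l$ is maximal with $e_{kl}\neq0$, then $1/g_{l,k}$ occurs with the non-zero coefficient $e_{kl}c_{kl}$. The $g_{a,a}$ have no zeros with $|p|>1$. Now apply Lemma~\ref{lem:root} to the set of pairs $a<b$ which occur.
\end{proof}

\section{Abelian surfaces}\label{sec:ab}
\subsection{A trace formula}
Put $\sH=\sE_\tau+n\sS$ and $\sH^K=\sE^K_\tau+n\sS$. In the notation of \cite[Theorem 2.7]{OP},
\[ \sH=e_\pt+\sum_{m,d\geq1}q^{md}\,\omega_{dt}(p^m). \]
This is the operator defined by the Gromov-Witten theory of $E\times\BP^1\times\BC$ relative to the fibers over $0,\infty\in\BP^1$, with one insertion of the point class of $E\times\BP^1$.

Indeed, the factor $\BC$ contributes the class $\sum_i(-1)^i\lambda_i$. The term with $\lambda_{g-1}$ is computed in \cite[Propositions 8.3, 8.4 and 8.7]{OP} and gives the sum above. The term with $\lambda_g$ vanishes for $g>0$ by \cite[Lemma 6.4]{OP}. For a connected curve with $\ell$ relative markings, the terms with $\lambda_i$, $i\leq g-2$, are rubber classes of dimension at least $\ell$. They push forward to zero, since the evaluation map factors through a divisor in $E^\ell$ \cite[proof of Proposition 6.11]{OP}. By \cite[Proposition 8.3]{OP}, the Taylor coefficients in $z$ of the entries of $\sH$ are quasi-modular forms for $\SL_2(\BZ)$.

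\begin{prop}\label{prop:trace}
If $j,d\geq1$ and $\gcd(d,n)=1$, then
\[ \big[\Str_{H_K}(\sH^K)^j\big]_{q^d}=n\,\big[\sS^j\big]_{q^{dn}}. \]
\end{prop}
\begin{proof}
For $u\in E$ consider the complex torus
\[ Y_u=(E\times\BC^{\ast})/\big((x,y)\sim(x+u,sy)\big). \]
As $s\to0$ it degenerates to a cycle of $j+2$ copies of $E\times\BP^1$, in which one gluing is twisted by translation by $u$. We count curves of degree $n$ over the cycle of lines and of total degree $d$ over $E$. By Abel's theorem on each component, such curves exist only over the reduced subscheme $E[n]$.

If $u\in E[n]$ has order $e$, then $Y_u$ is an abelian surface. For very general $s$, its N\'eron-Severi group has a basis given by $E$ and the image $M$ of $0\times\BC^{\ast}$, with $E\cdot M=e$. Our curve class is
\[ \beta=dE+\frac ne\,M,\qquad \beta^2=2dn,\qquad\beta\cdot E=n. \]
It is primitive because $\gcd(d,n)=1$.

Let $\gamma,\gamma'\in H^3(Y_u)\cong H_1(Y_u)$ come from a symplectic basis of $H_1(E)$. Consider the reduced invariants of $Y_u$ with insertions $\gamma,\gamma'$, $j$ point classes and $\sum(-1)^i\lambda_i$. We sum them over all genera with weight $(-1)^{g-1}z^{2g-2}$. They are invariant under deformations of $(Y_u,\beta)$, see \cite{BOPY}. A primitive class is determined up to deformation by its square, and the monodromy group is Zariski dense in $\mathrm{Sp}(H_1,\beta)$. So the series equals
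\[ \beta(\gamma,\gamma')\,N_j(dn)=n\,N_j(dn), \]
where $N_j(h)$ depends only on $j$ and $h$.

The reduced class is the ordinary virtual class of the family in which $u$ is allowed to vary \cite{KT}. The degeneration formula for this family is the reduced degeneration formula of \cite[Theorem 3.13]{BC}. We put one insertion on each component of the cycle and sum over $u\in E[n]$. The contributions are as follows.
\begin{itemize}
\item The components with a point class give $\sH^j$.
\item The other two give cup product with two classes in $H^1(X)$, whose product is $n^2\omega$.
\item The twisted gluing gives the graph of translation integrated over $u\in E$. This is the operator $\Pi\otimes1$, where $\Pi(x)=(\int_Ex)\cdot1$.
\end{itemize}
Disconnected curves do not contribute, since each connected component imposes a point condition on $u$. Up to an orientation sign which we absorb into $N_j$, we obtain
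\[ n^2\cdot nN_j(dn)=\big[\Str_H(\Pi\circ n^2\omega\circ\sH^j)\big]_{q^d}=n^2\big[\Str_{H_K}(\sH^K)^j\big]_{q^d}. \]
For $n=1$ we have $\sH^K=\sS$, and so $N_j(h)=[\sS^j]_{q^h}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eig}}
\begin{lemma}\label{lem:AL}
A quasi-modular form for $\SL_2(\BZ)$ whose $q^d$-coefficient vanishes for all $d$ prime to $n$ is constant.
\end{lemma}
\begin{proof}
The condition is a linear relation among the translates $f(\zeta q)$ with $\zeta^n=1$. These are quasi-modular of level $n^2$, and translation commutes with the weight grading and with $\frac{d}{dG_2}$. So the space of such $f$ is graded and stable under $\frac{d}{dG_2}$. A non-zero element of minimal positive weight would be modular or a multiple of $G_2$. The first case is excluded by \cite[Theorem 4.6.8]{Mi}, which is the present lemma for modular forms. The second is excluded by the coefficient of $q$.
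\end{proof}

Let $h_a=\partial_\tau u_a+n\sS$. The superdimension of $V_a$ is $1$ if $a$ is massive and $0$ otherwise. Hence
\[ \Str_{H_K}(\sH^K)^j=\sum_{a\text{ massive}}h_a^j. \]
We compare this series with
\begin{equation}\label{eq:hecke}
\sum_{km=n}\ \sum_{\zeta^m=1}\big(k^2\,\sS(p^k,\zeta q^{k/m})\big)^j.
\end{equation}
The $z^i$-coefficient of $\sS^j$ is quasi-modular of weight $i+2j$. The $z^i$-coefficient of \eqref{eq:hecke} is $n$ times its image under the Hecke operator $T_n$, so it is again quasi-modular for $\SL_2(\BZ)$.

For $d$ prime to $n$ only $k=1$ contributes to the $q^d$-coefficient of \eqref{eq:hecke}, which is $n[\sS^j]_{q^{dn}}$. Both series vanish at $q=0$. By Proposition~\ref{prop:trace} and Lemma~\ref{lem:AL} they are equal for all $j\geq1$. So the $h_a$ are the series $k^2\sS(p^k,\zeta q^{k/m})$. These have distinct leading terms.

Finally, for all $j\geq0$,
\[ \sum_{a\text{ massive}}\partial_zu_a\cdot h_a^j=\Str_{H_K}\big(\sE_z^K(\sH^K)^j\big)\in\BK. \]
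Inverting a Vandermonde matrix gives $\partial_zu_a\in\BK_n$. \qed

\subsection{A basic check}
For $j=1$ the trace can be read off directly from \cite[Theorem 2.7]{OP}. Only the quadratic terms of $\omega_{dt}$ preserve the weight of Section~\ref{sec:ext}, and they give
\[ \Str_{H_K}\sH^K=n\sum_{km=n}m\,\sS(p^k,q). \]
This agrees with \eqref{eq:hecke}, because $\prod_{k,\zeta}\Theta(p^k,\zeta q^{k/m})=\prod_{k}\Theta(p^k,q)^{m}$.

\section{The quasi-Jacobi form property}\label{sec:proof}
\subsection{Massive summands}
For a massive pair $a$ we regard $R^K_a$ as a vector in $H_K\otimes\BL[[\hbar]]$.

\begin{prop}\label{prop:massive}
If $a$ is massive, then $R_a^K=b_0\cdot w$, where $b_0^2\in\BK_n$ and $w\in H_K\otimes\BK_n[[\hbar]]$.
\end{prop}
\begin{proof}
Write $u=u_a$. Choose a linear form $\ell$ on $H_K$ which does not vanish on $R^K_a|_{\hbar=0}$. Write $R^K_a=b\,\varrho$ with
\[ \ell(\varrho)=1,\qquad b=b_0\exp\Big(\sum_{i\geq1}b_i\hbar^i\Big). \]
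Equation \eqref{eq:ode} becomes
\[ (\sE^K_\partial-\partial u)\varrho=\hbar\,\partial\varrho+\hbar\,(\partial\log b)\varrho. \]
By Corollary~\ref{cor:indep}(i), the eigenvalue $\partial u$ is simple for general $\partial$. It lies in $\BK_n$ by Theorem~\ref{thm:eig}. So the equation determines $\varrho$ order by order, with coefficients in $\BK_n$. Applying $\ell$ shows that all derivatives of the $b_i$, $i\geq1$, lie in $\BK_n$. Since $R$ is symplectic, $b_0^2\in\BK_n$. It remains to prove $b_i\in\BK_n$ for $i\geq1$.

We restore $t$. In a homogeneous basis with degree operator $\mu$ we have $\sE^K_\partial(t)=t^{1-\mu}\sE^K_\partial(1)t^{\mu}$. The variety $K$ is smooth and semi-projective, and $T$ contracts its affinization. By \cite[Definition 3.9, Remark 3.10 and Theorem 3.14]{Ir} there is a shift operator. This is a generically invertible matrix $\BS(t,\hbar)$, defined without localization, such that
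\[ \hbar\,\partial\,\BS=\sE^K_\partial(t)\,\BS-\BS\,\sE^K_\partial(t+\hbar). \]
It is homogeneous, and $c_1(K)$ vanishes on curves. So its entries lie in $\BL[t,\hbar]$.

The non-zero vector
\[ y=\BS(1,\hbar)\,(1+\hbar)^{-\mu}\,R^K_a\Big(\frac{\hbar}{1+\hbar}\Big) \]
satisfies $\hbar\,\partial y=(\sE^K_\partial-(1+\hbar)\partial u)\,y$. By \eqref{eq:ode} and Corollary~\ref{cor:indep}(i), we get $y=c\,R^K_a$ for a scalar series $c$ with $\partial c=-c\,\partial u$. Thus $c\in c_0\,\BC[[\hbar]]$ for some $c_0\in\BL$. Applying $\ell$ gives
\[ \exp\Big(\sum_{i\geq1}b_i\hbar^i\big(1-(1+\hbar)^{-i}\big)\Big)=c^{-1}\,\ell\Big(\BS(1,\hbar)(1+\hbar)^{-\mu}\varrho\Big(\frac{\hbar}{1+\hbar}\Big)\Big). \]
The matrix $\BS$ has only finitely many coefficients. Hence all $\hbar$-coefficients on the right lie in one finite-dimensional $\BK_n$-subspace of $\BL$.

Suppose that $i$ is minimal with $b_i\notin\BK_n$. Among $b_1,b_2,\ldots$ choose a basis, containing $b_i$, of their $\BC$-span modulo $\BK_n$. By Ostrowski's theorem it is algebraically independent over $\BK_n$. The coefficient of $\hbar^{j(i+1)}$ on the left is a polynomial in this basis with top degree part $(ib_i)^j/j!$. These coefficients are linearly independent over $\BK_n$ for $j=1,2,\ldots$, a contradiction.
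\end{proof}

\subsection{Restriction to $H'$}
For massless $a$ let $\Omega'_a$ be the restriction of $\Omega_a$ to $H^{\ast}(E)\otimes A_a$. It is a CohFT, since the Euler class of $E$ vanishes. For massive $a$ let $\Omega'_a=\Omega_a$. By equivariance, $R$ restricts to an operator $R'$ from $\bigoplus H^{\ast}(E)\otimes A_a$ to $H'$.

\begin{lemma}\label{lem:forest}
We have $\Omega^X|_{H'}\equiv R'.\bigoplus_a\Omega'_a$.
\end{lemma}
\begin{proof}
Since $R=1\otimes R^K$, each edge of the graph sum carries the diagonal class in the factor $H^{\ast}(E)$. A cycle of massless vertices produces the Euler class of $E$ and contributes zero. So the massless vertices span a forest. Every flag which enters this forest comes from a leg, a translation or a massive vertex, and hence carries a vector in $H^{\ast}(E)\otimes A_a$. Working inwards from the leaves, we see that only the invariant part $A_a\subset V_a$ contributes along each edge of the forest.
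\end{proof}

\subsection{Massless summands}
Let $A$ be a commutative Frobenius algebra, and let $v\in A[[\hbar]]$ be invertible. The classical genus $0$ theory of $A$, translated by $v$, is encoded by the germ at $-\hbar v$ of the Lagrangian cone
\[ \mathcal L(A)=\bigcup_x\hbar\,e^{x/\hbar}A[[\hbar]]. \]
Here $x$ runs over the formal neighborhood of $0$ in $A$. A symplectic operator acts on genus $0$ theories by moving this germ \cite{G1,CG}.

Let $\BM=\BL(z,\tau)$. It is a differential field with constants $\BC$. Let $\sigma_1,\sigma_2:\BM\to\BU$ be two embeddings of differential fields which agree on $\BK$. On $\bigoplus A_a$ consider the symplectic operator
\[ G=\sigma_1(R^K)^{-1}\sigma_2(R^K). \]

\begin{prop}\label{prop:massless}
The operator $G$ maps each summand $A_b$ isomorphically onto a single summand $A_a$, where $\sigma_1(\partial u_a)=\sigma_2(\partial u_b)$ for all $\partial$. Moreover $G\,\mathcal L(A_b)=\mathcal L(A_a)$.
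\end{prop}
\begin{proof}
The operators $\sE^K_\partial$ have entries in $\BK$. By \eqref{eq:ode}, the blocks of $G$ satisfy
\[ \hbar\,\partial G_{ab}=\sigma_1(\partial\varsigma_a)\,G_{ab}-G_{ab}\,\sigma_2(\partial\varsigma_b). \]
If $G_{ab}\neq0$, its lowest term in $\hbar$ gives $\sigma_1(\partial u_a)=\sigma_2(\partial u_b)$. The first claim now follows from Corollary~\ref{cor:indep}(i). From here on $G$ denotes one non-zero block.

\emph{Step 1: passing to the Zariski closure.} Let $\xi_1=\sigma_1(\varsigma_a-u_a)$ and $\xi_2=\sigma_2(\varsigma_b-u_b)$. These classes are nilpotent. The Laurent series
\[ g=e^{-\xi_1/\hbar}\,G\,e^{\xi_2/\hbar} \]
is killed by both derivations. So its coefficients lie in the field of constants $\mathsf C$ of $\BU$.

Consider the set of $x\in A_b^{>0}$ such that
\begin{equation}\label{eq:latt}
g\,e^{-x/\hbar}A_b[[\hbar]]=e^{-x'/\hbar}A_a[[\hbar]]\quad\text{for some }x'\in A_a^{>0}.
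\end{equation}
The lattices in question vary in a finite-dimensional Grassmannian, and $x'$ is determined by its lattice. So this set is constructible and defined over $\mathsf C$. It contains $\xi_2$, since $G$ is an invertible power series.

Let $Z\subset A_b^{>0}$ be the smallest subvariety defined over $\BC$ which contains $\varsigma_b-u_b$. A differential field is linearly disjoint, over its own constants, from the constants of any extension \cite[Chapter II]{Ko}. Hence $\xi_2$ is a generic point of $Z$ over $\mathsf C$. It follows that \eqref{eq:latt} holds on a neighborhood of $\xi_2$ in $Z$, with $x'$ a regular function of $x$.

Choose formal coordinates $s$ on $Z$ at $\xi_2$. We obtain power series $x(s)$ and $x'(s)$ which vanish at $s=0$ and satisfy
\begin{equation}\label{eq:fam}
G\,e^{x(s)/\hbar}A_b[[\hbar,s]]=e^{x'(s)/\hbar}A_a[[\hbar,s]].
\end{equation}
The derivatives of $x(s)$ at $0$ span the tangent space of $Z$. By Corollary~\ref{cor:indep}(ii), the variety $Z$ dominates the degree one part of $A_b$. So these derivatives generate the algebra $A_b$.

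\emph{Step 2: reconstruction.} We argue as in \cite{G2}. Choose monomials $\varphi_j$ such that the classes $\varphi_j(\partial_sx(0))$ form a basis of $A_b$. Apply the operator
\[ \exp\Big(\sum_j\epsilon_j\,\varphi_j(\hbar\partial_s)/\hbar\Big) \]
to both sides of \eqref{eq:fam}. It commutes with $G$, which does not depend on $s$. Since $A_b$ is commutative, it maps $e^{x(s)/\hbar}A_b[[\hbar,s,\epsilon]]$ onto $e^{x(s,\epsilon)/\hbar}A_b[[\hbar,s,\epsilon]]$, where $\partial_{\epsilon_j}x=\varphi_j(\partial_sx)$. The same holds on the other side.

Now set $s=0$. The map $\epsilon\mapsto x(0,\epsilon)$ is an isomorphism onto the formal neighborhood of $0$ in $A_b$. Hence $G\mathcal L(A_b)\subset\mathcal L(A_a)$. Both germs are Lagrangian, so they are equal.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Let $f=\langle\alpha;\gamma_1,\ldots,\gamma_N\rangle_g$ and suppose that $f\notin\BK_n$. The ring $\BM\otimes_{\BK_n}\BM$ is reduced, and its minimal primes are differential ideals. One of them does not contain $f\otimes1-1\otimes f$. Let $\BU$ be the fraction field of the quotient by this prime. We obtain embeddings $\sigma_1,\sigma_2:\BM\to\BU$ which agree on $\BK_n$ and satisfy $\sigma_1f\neq\sigma_2f$.

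Put $v=(R')^{-1}1$. By Lemma~\ref{lem:forest}, the series $f$ is a rational function of finitely many coefficients of $R'$ and of tautological integrals of the massive theories $\Omega_a$. These integrals are quasi-modular forms in $\zeta q^{k/m}$ by \cite{OP2}, so they lie in $\BK_n$. Hence $\sigma_if$ is the corresponding integral of the theory
\[ \sigma_i(R')\Big(\bigoplus_a\Omega'_a\Big)^{\sigma_iv}. \]
We have $\sigma_2(R')=\sigma_1(R')\,(1\otimes G)$ and $G\sigma_2v=\sigma_1v$. For a contradiction it therefore suffices to show, for each non-zero block $G:A_b\to A_a$, that
\begin{equation}\label{eq:last}
(1\otimes G)\,(\Omega'_b)^{\sigma_2v_b}=(\Omega'_a)^{\sigma_1v_a}.
\end{equation}

If $b$ is massive, then $a=b$ by Theorem~\ref{thm:eig} and Corollary~\ref{cor:indep}(i). By Proposition~\ref{prop:massive} we have $G=\pm1$. The sign on the legs cancels against the sign of $v_b$ by the dilaton equation, so \eqref{eq:last} holds.

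If $b$ is massless, then so is $a$, since $\dim A_a=\dim A_b>1$. In genus $0$, equation \eqref{eq:last} is Proposition~\ref{prop:massless}. In positive genus the right side is zero. So is the left side: every graph has a vertex of positive genus or a cycle, and a cycle produces the Euler class of $E$. This proves $f\in\BK_n$.

For $g=0$ we repeat the argument over $\BK$. The theory of $E$ is classical in genus $0$, so Proposition~\ref{prop:massless} gives \eqref{eq:last} in genus $0$ for all blocks, massive or not. Hence $f\in\BK$. \qed

\end{document}
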